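\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{Flippable tilings and unsinkable triangulations of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A geodesic triangulation of the sphere is ``sinkable'' if its vertices can slide along
their meridians into the southern hemisphere while its edges remain non-crossing shortest
arcs. Erickson and Howard conjectured that every triangulation becomes sinkable after a
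suitable rotation. We disprove this conjecture. One counterexample is an icosahedron whose
vertices are obtained from $(10,3,1)$ by cyclic permutations and even changes of sign, and
there are others with arbitrarily short edges. We also show that, for generic poles,
sinkability is decided by the spectral radius of a non-negative matrix, and does not change
when the two poles are exchanged. The examples come from the flippable tilings of Fillastre
and Schlenker, which are projections of convex polyhedra of the 3-sphere defined by
quaternion multiplication.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about a simple way to deform a geodesic triangulation of the round sphere:
fix two antipodal poles, and let each vertex slide along its meridian. The conditions which
keep the edges from crossing are then linear. If all the vertices can be brought into the
southern hemisphere, a central projection turns the triangulation into a planar one, and
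deformations of planar triangulations are well understood \cite{BCH84,Ala17}. The question
is whether the poles can always be chosen so that this is possible.

Cairns \cite{Cai44} proved that the triangulations of the sphere with given oriented
combinatorics form a connected space; see the recent preprint of Cerf \cite{Cer26} for the
topology of this space. Awartani and Henderson \cite{AH87} used deformations along meridians
to study it, and found a triangulation which cannot be brought into the southern hemisphere
for one particular choice of the poles. Kobourov and Landis \cite{KL08} used the same
deformations to morph Delaunay triangulations.

Erickson and Howard \cite{EH25} conjectured that a good choice of poles always exists. They
gave experimental evidence for this, and showed that it would lead to an efficient algorithm
for morphing between isomorphic triangulations. They also proved that a combinatorial
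sufficient condition, longitudinal shellability, can fail for all choices of the poles.

We show that the conjecture is false. What is needed is a single family of disjoint arcs
which twists strongly around every axis at once. We obtain it from the construction of
Fillastre and Schlenker \cite{FS12}, which turns a convex polyhedron of $S^3$ into a tiling
of $S^2$ in which every face is surrounded by a pinwheel of edges.

\subsection{Definitions, main statement}

\subsubsection{Sinkable triangulations}

Points of $S^2$ are represented by non-zero vectors of $\R^3$, up to positive multiples,
and $[u,v]$ is the shortest arc between two non-antipodal points. A \emph{triangulation} is
a simplicial decomposition of $S^2$ into geodesic triangles, each contained in an open
hemisphere. It is \emph{generic} if no three vertices lie on a great circle.

\begin{defi}
Let $T$ be a triangulation and let $p\in S^2$, considered as the north pole. A
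\emph{longitudinal morph} of $T$ is a continuous family of embeddings of the graph of $T$
in $S^2$, starting at $T$, in which the edges are arcs of length less than $\pi$ and each
vertex stays on its open meridian from $p$ to $-p$. (A vertex at a pole stays there.) We say
that $T$ is \emph{sinkable for $p$} if some longitudinal morph ends with all the vertices in
the hemisphere $\{\langle\,\cdot\,,p\rangle<0\}$.
\end{defi}

\begin{conj}[{\cite[Conjecture 2.4]{EH25}}]\label{conj:EH}
Every triangulation is sinkable for some pole.
\end{conj}

In \cite{EH25} the poles are fixed and the triangulation is rotated, which amounts to the
same thing, and triangulations are assumed to be generic.

\subsubsection{Twisted icosahedra}

Let $G\subset SO(3)$ be the group of order $12$ generated by
\[
\sigma(x_1,x_2,x_3)=(x_3,x_1,x_2),\qquad \tau(x_1,x_2,x_3)=(-x_1,-x_2,x_3).
\]
Its elements are the cyclic permutations of the coordinates composed with an even number of
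changes of sign. For $b\geq 0$ and $a>b^2$, the orbit of $(a,b,1)$ is the vertex set of a
triangulation $I(a,b)$ with the combinatorics of the icosahedron, see Lemma~\ref{lem:ico}.
Among its edges are the six images under $G$ of the arc $[(a,b,1),(-a,-b,1)]$, which we call
the \emph{long edges}.

\begin{thm}\label{tm:main}
Let $b\geq 3$ and $b^2<a\leq b^2+1$, for instance $(a,b)=(10,3)$.
\begin{enumerate}
\item $I(a,b)$ is not sinkable for any pole. In fact no longitudinal morph, whatever its
poles, takes $I(a,b)$ into any open hemisphere.
\item The same holds for every triangulation having six edges close enough to the six long
edges of $I(a,b)$.
\end{enumerate}
In particular, for each $n\geq 12$, Conjecture~\ref{conj:EH} fails for some generic
triangulation with $n$ vertices.
\end{thm}

The proof is in Section~\ref{sc:ico}.

\subsubsection{Short edges}

The long edges of $I(10,3)$ have length about $169^\circ$. One could hope to save the
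conjecture by bounding the lengths of the edges, but this does not help.

\begin{thm}\label{tm:short}
For every $\epsilon>0$ there is a generic triangulation, with all edges shorter than
$\epsilon$, which is not sinkable for any pole.
\end{thm}

This is proved in Section~\ref{sc:short}, by replacing each long edge with a thin wall of
short ones.

\subsection{Exchanging the poles}

Call a pole $p$ \emph{generic for $T$} if it lies on no great circle containing an edge.
Then $p$ is interior to a face $f_N$. Let $w$ be a vertex which is not on $f_N$. The meridian
going north from $w$ enters a face, and leaves it through the opposite edge $[u,v]$, so that
\[
w+sp=\alpha u+\beta v,\qquad s,\alpha,\beta>0 .
\]
Let $L(p)$ be the square matrix, indexed by the vertices not on $f_N$, whose row $w$ has the
entries $\alpha$ and $\beta$ in the columns $u$ and $v$ (when those columns exist) and zeros
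elsewhere. Its spectrum does not depend on the vectors chosen to represent the vertices.

\begin{thm}\label{tm:criterion}
Let $p$ be generic for $T$. The following are equivalent:
\begin{enumerate}
\item $T$ is sinkable for $p$,
\item the spectral radius of $L(p)$ is less than $1$,
\item $T$ is sinkable for $-p$.
\end{enumerate}
\end{thm}

Condition (2) holds if and only if the system $d-L(p)d=(1,\dots,1)$ has a positive solution.
So one sparse linear system decides sinkability in all cases. The test by a linear system
given in \cite{EH25} assumes that the system is non-singular. The proof of
Theorem~\ref{tm:criterion} is in Section~\ref{sc:obstruction}.

\subsection{Flippable tilings and sinking}

A \emph{flippable tiling} \cite{FS12} is a tiling of $S^2$ by black and white convex polygons
whose sides are grouped along geodesic segments, the edges of the tiling. Each of the two
banks of an edge consists of one black side and one white side. The two black sides have the
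same length. When the edge is given either orientation, the black side is at the front on the
right bank and at the back on the left bank. Mirror images of such tilings are also called
flippable.

A convex polyhedron $P\subset S^3$ determines a flippable tiling, whose white faces are the
faces of $P$ and whose black faces are the polar links of its vertices. An edge $e$ of $P$,
with length $\ell_e$ and exterior dihedral angle $\theta_e$, gives an edge of length
$\ell_e+\theta_e$. Its white sides have length $\ell_e$ and its black sides have length
$\theta_e$. Suppose that $\ell_e+\theta_e<\pi$ for all $e$. We define the \emph{gain} of a
white face, respectively of a black face, as
\begin{equation}\label{eq:gains}
\prod_e\frac{\sin\theta_e}{\sin(\ell_e+\theta_e)},\qquad\text{respectively}\qquad
\prod_e\frac{\sin\ell_e}{\sin(\ell_e+\theta_e)},
\end{equation}
the product being over the edges along this face. A \emph{$\delta$-shortening} of the tiling
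is obtained by moving both endpoints of each edge towards the interior of that edge, by
positive distances less than $\delta$.

\begin{thm}\label{tm:flippable}
Let $P\subset S^3$ be a convex polyhedron with $\ell_e+\theta_e<\pi$ for all $e$, and suppose
that all the faces of its flippable tiling have gain larger than $1$. Let $\Gamma$ be the
union of the edges of the tiling, and let $U$ be an open neighborhood of
$\Gamma\cap(-\Gamma)$. If $\delta$ is small enough, a triangulation which has the arcs of a
$\delta$-shortening among its edges is not sinkable for any generic pole outside $U$.
\end{thm}

In Section~\ref{sc:flippable} we prove this, and we find regular tetrahedra which satisfy the
hypotheses and for which $\Gamma\cap(-\Gamma)$ is reduced to six points. The long edges of
$I(a,b)$ are shortenings of these tilings. Theorem~\ref{tm:main} holds because the same arcs
form another pinwheel around each of the six remaining points. Its proof in
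Section~\ref{sc:ico} makes all of this explicit, and uses only Lemma~\ref{lem:cycle} from the
earlier sections.

\subsection{Remarks about earlier constructions}

Cyclic overlaps of edges are the source of the examples in \cite{AH87} and \cite{EH25}, and
the inequalities of Lemma~\ref{lem:below} are linear constraints of the kind used in
\cite{EH25}. The triangulations $I(a,0)$ with $a>1$ are projections of Douady's six-beaked
shaddocks \cite{Dou71}, which are among the examples of \cite{EH25}. They have planes of
symmetry, and our proof breaks down for them. Six sticks along the edges of a twisted
tetrahedron were used by Snoeyink and Stolfi \cite{SS94} for a different problem, that of
separating convex bodies by translations. Pinwheels of spherical arcs are studied under the
name of swirls in \cite{Vig23}.

Our results rule out the strategy based on Conjecture~\ref{conj:EH}, not the existence of
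efficient morphs. They leave the following question.

\begin{ques}
Is there an integer $k$ such that every triangulation can be taken into a hemisphere by $k$
successive longitudinal morphs, each with its own poles?
\end{ques}

\section{Obstructions to sinking}\label{sc:obstruction}

\subsection{Depths and cycles}

We fix a representative vector for each vertex. During a longitudinal morph, a vertex $w$
which is not a pole is represented by $w_t=w+c_w(t)p$, $t\in[0,1]$, where $c_w$ is
continuous and $c_w(0)=0$.

We say that a vertex $w$ is \emph{below} an edge $[u,v]$ if $u,v,p$ are linearly independent
and
\begin{equation}\label{eq:below}
w+sp=\alpha u+\beta v,\qquad s>0,\quad \alpha,\beta\geq 0,\quad(\alpha,\beta)\neq(0,0).
\end{equation}
The meridian from $w$ may cross other edges before it reaches $[u,v]$. Note that $w$ is
distinct from $u$ and $v$, and that none of these three vertices is a pole.

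\begin{lemma}\label{lem:below}
Let $\varphi$ be a linear form with $\varphi(p)\geq0$, and consider a longitudinal morph which
ends in the hemisphere $\{\varphi<0\}$. Call $d(w)=-\varphi(w_1)>0$ the \emph{depth} of $w$.
Then \eqref{eq:below} implies
\[
d(w)\geq\alpha\, d(u)+\beta\, d(v),
\]
and the inequality is strict if $\varphi(p)>0$.
\end{lemma}

\begin{proof}
We have $w_t+s_tp=\alpha u_t+\beta v_t$ with $s_t=s+\alpha c_u(t)+\beta c_v(t)-c_w(t)$. If
$s_t$ vanished, the vertex $w_t$ would lie on the edge $[u_t,v_t]$. So $s_1>0$. Applying
$\varphi$ gives $d(w)=\alpha d(u)+\beta d(v)+s_1\varphi(p)$.
\end{proof}

\begin{defi}
A \emph{cycle} for the pole $p$ is a sequence of edges $[u_{i+1},v_i]$, $i\in\Z/k\Z$, such that
$u_{i+1},v_i,p$ are linearly independent and
\[
u_i+s_ip=\alpha_iu_{i+1}+\beta_iv_i,\qquad s_i,\alpha_i,\beta_i>0 .
\]
Its \emph{gain} is $\prod_i\alpha_i$.
\end{defi}

The gain does not depend on the representative vectors. By Cramer's rule, being a cycle of
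gain larger than $1$ is an open condition on the pole and on the vertices.

\begin{lemma}\label{lem:cycle}
If $T$ has a cycle of gain larger than $1$ for $p$, then no longitudinal morph ends in a
hemisphere $\{\varphi<0\}$ with $\varphi(p)\geq0$. In particular $T$ is not sinkable for $p$.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem:below} gives $d(u_i)>\alpha_id(u_{i+1})$ for all $i$. Multiplying
these inequalities, we find $\prod_i\alpha_i<1$.
\end{proof}

\subsection{A bilinear identity}

Let $p$ be a unit vector, generic for $T$, and let $V$ be the set of the $n$ vertices of $T$.
For a face $f$ with positively ordered vertices $u,v,w$, write $p=p_uu+p_vv+p_ww$. The three
coefficients are non-zero, and we set
\[
c_f=\frac{1}{\det(u,v,w)\,p_up_vp_w}.
\]
For a function $Z:V\to\R$, we set $\partial_fZ=p_uZ(u)+p_vZ(v)+p_wZ(w)$. This is the value at
$p$ of the linear form which agrees with $Z$ at the vertices of $f$.

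There are four kinds of faces, according to the signs of the coefficients. The names are those
of \cite{EH25}.
\begin{itemize}
\item The north face $f_N$ contains $p$. It has three positive coefficients, and $c_f>0$.
\item A \emph{down-face} has exactly one negative coefficient, and $c_f<0$. The corresponding
vertex, its apex, is below the opposite edge.
\item An \emph{up-face} has exactly one positive coefficient, and $c_f>0$. The corresponding
vertex is its apex.
\item The south face $f_S$ contains $-p$. It has three negative coefficients, and $c_f<0$.
\end{itemize}
Moving north from a vertex, one enters either $f_N$ or a down-face with this apex. So the
down-faces are in bijection with the $n-3$ vertices not on $f_N$. In the same way there are
$n-3$ up-faces.

The next lemma is a case of the localization formula for piecewise polynomial functions on a
complete fan, see \cite{Bri97}. We include the proof.

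\begin{lemma}\label{lem:bilinear}
For all $Y,Z:V\to\R$ we have $\sum_f c_f\,\partial_fY\,\partial_fZ=0$.
\end{lemma}

\begin{proof}
Consider the sum as a rational function of $p\in\R^3$. It is homogeneous of degree $-1$, and
each term has at most simple poles, along the planes of the three edges of $f$. Let
$f=(u,v,w)$ and $f'=(v,u,w')$ be two adjacent faces. Then
\[
\det(u,v,w)\,p_w=\det(u,v,p),\qquad \det(v,u,w')\,p_{w'}=-\det(u,v,p).
\]
When $p$ is in the plane of $u$ and $v$, the quantities $p_u$, $p_v$, $\partial_fY$ and
$\partial_fZ$ are the same for $f$ and for $f'$. So the poles of these two terms along this
plane cancel. The sum is therefore a polynomial, homogeneous of negative degree, and it
vanishes.
\end{proof}

\subsection{Proof of Theorem~\ref{tm:criterion}}

It is enough to prove $(1)\Rightarrow(2)\Rightarrow(3)$, since the same implications can then be
applied to $-p$. We write $L=L(p)$.

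If $T$ is sinkable for $p$, then by Lemma~\ref{lem:below} the depths of the vertices not on $f_N$
form a positive vector $d$ with $Ld<d$. As $L$ is non-negative, its spectral radius is less
than $1$.

Now assume (2), so that $(1-L)^{-1}=\sum_kL^k$ has non-negative entries. If $f$ is the down-face
with apex $w$, and $w+sp=\alpha u+\beta v$, then
\[
s\,\partial_fY=\alpha Y(u)+\beta Y(v)-Y(w).
\]
So a function $Y$ can be defined by prescribing its values on $f_N$ and the numbers
$\partial_fY$ for the down-faces. If the former are non-negative and the latter are
non-positive, then $Y\geq0$ everywhere, and hence $\partial_{f_S}Y\leq0$.

\subsubsection{Choice of new heights}

The functions $Z$ with $\partial_fZ=0$ for all up-faces form a space of dimension at least $3$.
Choose one which is not the restriction of a linear form vanishing at $p$, with
$\partial_{f_S}Z\leq0$. Lemma~\ref{lem:bilinear} reads
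\[
|c_{f_N}|\,\partial_{f_N}Y\,\partial_{f_N}Z-\sum_{f\text{ down}}|c_f|\,\partial_fY\,\partial_fZ
=|c_{f_S}|\,\partial_{f_S}Y\,\partial_{f_S}Z .
\]
We apply it to two kinds of functions $Y$. The first vanishes on $f_N$, and has
$\partial_fY=-1$ for one down-face and $\partial_fY=0$ for the other down-faces. The second is
equal to $1$ on $f_N$, and has $\partial_fY=0$ for all down-faces. In both cases the right-hand
side is non-negative. This shows that $\partial_fZ\geq0$ for every down-face and for $f_N$, and
that all these numbers vanish if $\partial_{f_S}Z=0$.

In this last case, the linear forms interpolating $Z$ on two adjacent faces would agree on their
common edge and at $p$, so they would be equal. Then $Z$ would be a linear form vanishing at $p$,
which was excluded. So $\partial_{f_S}Z<0$.

The height function $z=\langle\,\cdot\,,p\rangle$ has $\partial_fz=1$ for all $f$. Adding a small
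positive multiple of $z$ to $Z$, we obtain
\[
\partial_fZ>0\quad\text{for } f\neq f_S,\qquad \partial_{f_S}Z<0 .
\]
Adding a linear form which vanishes at $p$ does not change these numbers, and allows us to make
$Z$ constant on the vertices of $f_S$. This constant is positive, because the three coefficients
of $p$ for $f_S$ are negative.

\subsubsection{The morph}

For $t\in[0,1]$ let $Z^t=(1-t)z+tZ$, extended linearly to the cone over each face. Let
$C\subset\R^3$ be the closed cone over the union of the faces other than $f_S$. The cone over
$f_S$ is convex and has $-p$ in its interior, so every line parallel to $p$ meets $C$ in a
half-line directed by $p$. The function $Z^t$ is strictly increasing along these half-lines,
since its slope over a face $f$ is $\partial_fZ^t>0$. Hence the map
\[
x\mapsto x+(Z^t(x)-z(x))\,p
\]
is injective on $C$. It is linear over each face, and $C$ contains the cones over all the edges,
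so it defines a longitudinal morph.

At $t=1$ the height of a vertex is its value under $Z$. The half-line containing this vertex
starts at a non-zero point of the boundary of the cone over $f_S$, where $Z$ is positive. So all
the vertices end in the northern hemisphere, which means that $T$ is sinkable for $-p$. \qed

\section{Flippable tilings}\label{sc:flippable}

\subsection{Convex polyhedra as flippable tilings}

We identify $S^3$ with the unit quaternions and $S^2$ with the pure unit quaternions. A convex
polyhedron of $S^3$ is assumed to have non-empty interior and to lie in an open hemisphere. We
use the following result.

\begin{prop}[{\cite[Lemma 2.2 and Proposition 2.3]{FS12}}]\label{pr:FS}
Let $P\subset S^3$ be a convex polyhedron. Send each face of $P$, with inward unit normal $\nu$,
isometrically into $S^2$ by $x\mapsto x\nu^{-1}$. The images are the white faces of a flippable
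tiling, whose black faces are isometric to the polar links of the vertices of $P$. The two images
of an edge $e$ of $P$ lie on one great circle, and differ by a translation of length $\theta_e$
along it.
\end{prop}

\subsection{Proof of Theorem~\ref{tm:flippable}}

Let $f$ be a white face. By the definition of a flippable tiling, its boundary can be oriented so
that each side ends at an endpoint of the edge of the tiling which contains it. Let $u_i$ be the
vertices of $f$ in this order, represented by unit vectors. The side $[u_i,u_{i+1}]$ has length
$\ell_i$, and is contained in an edge $[v_i,u_{i+1}]$ of length $\ell_i+\theta_i<\pi$. So
\begin{equation}\label{eq:swirl}
u_i=\frac{\sin\theta_i}{\sin(\ell_i+\theta_i)}\,u_{i+1}+\frac{\sin\ell_i}{\sin(\ell_i+\theta_i)}\,v_i .
\end{equation}

Let $u_i',v_i'$ be the corresponding endpoints in a $\delta$-shortening, and let $K$ be a compact
subset of the interior of $f$. For small $\delta$, the point $u_i'$ lies in the interior of the
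side $[u_{i-1},u_i]$. So it is strictly on the same side as $K$ of the plane spanned by $v_i$ and
$u_{i+1}$. If $-p\in K$, then $u_i'+s_ip$ lies in this plane for some $s_i>0$, and $s_i\to0$ as
$\delta\to0$, uniformly in $p$. Hence
\[
u_i'+s_ip=\alpha_iu_{i+1}'+\beta_iv_i',
\]
where $\alpha_i$ and $\beta_i$ converge uniformly to the coefficients in \eqref{eq:swirl}. For
small $\delta$ this is a cycle whose gain is close to the first number in \eqref{eq:gains}, so
larger than $1$. The argument is the same for a black face, with $\ell_i$ and $\theta_i$
exchanged.

The compact set $S^2\setminus U$ is covered by the complements of $\Gamma$ and of $-\Gamma$. So it
is contained in $K'\cup(-K')$, for some compact set $K'$ disjoint from $\Gamma$. By the above and
by Lemma~\ref{lem:cycle}, for small $\delta$ the triangulation is not sinkable for any
$p\in-K'$. By Theorem~\ref{tm:criterion}, it is not sinkable for any generic $p\in K'$ either.
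\qed

\subsection{Regular tetrahedra}\label{ssc:tetra}

Let $\lambda>1$, and let $w$ range over the four pure quaternions in the orbit of $(1,1,1)$ under
$G$. Let $P$ be the regular tetrahedron with vertices $1+\lambda w$, up to normalization. Since
$\langle w,w'\rangle=-1$ for $w\neq w'$, the face opposite to $1+\lambda w'$ has inward normal
$\lambda+w'$. By Proposition~\ref{pr:FS} the vertices of the tiling are the points
\[
(1+\lambda w)(\lambda-w')=\lambda^2w-w'-\lambda\,w\times w',\qquad w\neq w'.
\]
For $w=(1,1,1)$ and $w'=(-1,1,-1)$ this is $((\lambda+1)^2,\lambda^2-1,(\lambda-1)^2)$. So, with
$m=(\lambda+1)/(\lambda-1)$, the twelve vertices form the orbit of $(m^2,m,1)$ under $G$.

The edge of $P$ corresponding to $(1,1,1)$ and $(-1,-1,1)$ gives the four points
\[
(m^2,m,1),\qquad (m,1,m^2),\qquad (-m,-1,m^2),\qquad (-m^2,-m,1),
\]
which lie in this order on an arc of length less than $\pi$. Indeed
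\[
(m,1,m^2)=\tfrac12\left(m^2+\tfrac1m\right)(m^2,m,1)+\tfrac12\left(m^2-\tfrac1m\right)(-m^2,-m,1).
\]
Comparing with \eqref{eq:swirl}, we see that the gains of the faces are the cubes of
$\frac12(m^2\pm\frac1m)$. They are larger than $1$ when $m\geq2$.

One of the white faces is the triangle
\[
\{x_1+mx_2\leq0,\quad x_2+mx_3\leq0,\quad x_3+mx_1\leq0\}.
\]
Its interior contains the closed negative octant, except for the three vertices of this octant.
Every point of $S^2$ is equivalent under $G$ to a point of the negative or of the positive octant.
So $\Gamma\cap(-\Gamma)$ consists only of the six points on the coordinate axes, which are the
midpoints of the edges.

Finally, let $b>0$ and $a>\max(b,b^2)$, and set $m=a/b$. Then $(a,b,1)$ is a positive multiple of
$(m^2,m,a/b^2)$. So the long edges of $I(a,b)$ form a shortening of this tiling.

\section{Twisted icosahedra}\label{sc:ico}

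\subsection{The triangulation}

We write $\gamma=a-b^2$.

\begin{lemma}\label{lem:ico}
Let $b\geq0$ and $a>b^2$. The images under $G$ of the three triples
\begin{gather*}
\big((a,b,1),(1,a,b),(b,1,a)\big),\qquad \big((-a,b,-1),(b,-1,-a),(-1,-a,b)\big),\\
\big((a,b,1),(b,1,a),(-a,-b,1)\big)
\end{gather*}
are the $4+4+12$ faces of a triangulation $I(a,b)$.
\end{lemma}

\begin{proof}
For $(a,b)=((\sqrt5-1)/2,0)$ these are the faces of a regular icosahedron. In general the three
determinants are
\[
a^3+b^3+1-3ab,\qquad a^3-b^3+1+3ab,\qquad 2\gamma .
\]
They are positive on the convex set $\{b\geq0,\ a>b^2\}$. For the first this follows from the
inequality of arithmetic and geometric means, and for the second from
$b^3<a^{3/2}\leq(a^3+1)/2$.

Map the surface of the regular icosahedron to $\R^3$, affinely on each face, by sending its
vertices to the corresponding vectors for $(a,b)$. The image avoids the origin. After radial
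projection we obtain a map to $S^2$ which is an orientation-preserving embedding on each face, and
is therefore a branched covering. Its degree is independent of $(a,b)$, so it is $1$, and the map
is a homeomorphism.
\end{proof}

\subsection{A cycle for each pole}

\begin{prop}\label{pr:cycles}
Let $b\geq3$ and $0<\gamma\leq1$. For every pole $p$, the triangulation $I(a,b)$ has a cycle of
gain larger than $1$ made of long edges.
\end{prop}

\begin{proof}
Set $A=ab-2b-1$ and $B=a^2-2a-b$. Since $a>b^2\geq9$, we have $(2b+1)/a<7/9$ and $b<a/3$, so
\begin{equation}\label{eq:AB}
A>\tfrac{20}{9}\,a>20,\qquad B>\tfrac{20}{3}\,a>60 .
\end{equation}
Using the action of $G$ and rescaling, we may assume that $p=\pm q$, where $q=(q_1,q_2,q_3)$
satisfies $0\leq q_1,q_2\leq1$ and $q_3=1$.

\smallskip
\emph{First case: $Aq_1+Bq_2>1$.} We use the three long edges $[h_i,t_i]$ around the white face of
Subsection~\ref{ssc:tetra}. Their endpoints are $h_i=\sigma^ih_0$ and $t_i=\sigma^it_0$:
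\[
\begin{array}{lll}
h_0=(-a,b,-1),& h_1=(-1,-a,b),& h_2=(b,-1,-a),\\[2pt]
t_0=(a,-b,-1),& t_1=(-1,a,-b),& t_2=(-b,-1,a).
\end{array}
\]
For $x\in\R^3$ put
\[
\Phi(x)=(ab-1)x_1+(a^2-b)x_2-\gamma x_3,\qquad \Delta(x)=bx_1+ax_2 .
\]
Then $\Phi(x)-2\Delta(x)=Ax_1+Bx_2-\gamma x_3$. Let $x$ be any of the three vectors $\sigma^iq$.
By the hypothesis of this case, by \eqref{eq:AB} and since $\gamma\leq1$, we have
\begin{equation}\label{eq:Phi}
\Phi(x)>2\Delta(x)>0 .
\end{equation}

The equation $h_2+sx=\alpha h_0+\beta t_0$ reads
\[
b+sx_1=a(\beta-\alpha),\qquad 1-sx_2=b(\beta-\alpha),\qquad a-sx_3=\alpha+\beta .
\]
It has the unique solution
\[
s=\frac{\gamma}{\Delta(x)}>0,\qquad \alpha=\frac{\Phi(x)}{2\Delta(x)}>0,\qquad
\beta=\alpha+\frac{b+sx_1}{a}>0 .
\]
Apply this to $x=\sigma^{-i}q$ and take the image under $\sigma^i$. We obtain a cycle
$h_2\to h_0\to h_1\to h_2$ for the pole $q$.

The equation $t_0-sx=\alpha t_2+\beta h_2$ reads
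\[
a-sx_1=b(\beta-\alpha),\qquad b+sx_2=\alpha+\beta,\qquad 1+sx_3=a(\beta-\alpha).
\]
It has the unique solution
\[
s=\frac{a^2-b}{\Delta(\sigma x)}>0,\qquad \alpha=\frac{\Phi(x)}{2\Delta(\sigma x)}>0,\qquad
\beta=\alpha+\frac{1+sx_3}{a}>0 .
\]
In the same way we obtain a cycle $t_0\to t_2\to t_1\to t_0$ for the pole $-q$.

Both cycles have gain
\[
\prod_{i=0}^2\frac{\Phi(\sigma^iq)}{2\Delta(\sigma^iq)},
\]
which is larger than $1$ by \eqref{eq:Phi}.

\smallskip
\emph{Second case: $Aq_1+Bq_2\leq1$.} If $p=-q$, we apply $\mathrm{diag}(-1,1,-1)\in G$. By
\eqref{eq:AB} we may then assume that
\begin{equation}\label{eq:small}
p=(p_1,p_2,1),\qquad a|p_1|<\tfrac{9}{20},\qquad |p_2|<\tfrac1{60}.
\end{equation}
We use the four long edges whose midpoints lie in the plane $x_3=0$. Let
\[
u_0=(1,a,b),\qquad u_1=(-b,1,-a),\qquad u_2=\tau u_0=(-1,-a,b),\qquad u_3=\tau u_1=(b,-1,-a).
\]

The equation $u_0+sp=\alpha u_1+\beta\,(b,1,a)$ has the unique solution
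\[
s=\frac{\gamma}{b-ap_1},\qquad \alpha+\beta=a+sp_2,\qquad \beta-\alpha=\frac{b+s}{a}.
\]
By \eqref{eq:small} we have $0<s<1/2$. So $\alpha+\beta>8$ and $|\beta-\alpha|<1$, and therefore
$\alpha,\beta>1$.

The equation $u_1+sp=\alpha u_2+\beta\,(-1,a,-b)$ has the unique solution
\[
s=\frac{a^2-b}{a+bp_2},\qquad \alpha+\beta=b-sp_1,\qquad \beta-\alpha=\frac{1+sp_2}{a}.
\]
Here $b|p_2|<a/180$, so $0<s<1.01\,a$. It follows that
\[
\alpha+\beta>3-1.01\cdot\tfrac9{20}>\tfrac52,\qquad
|\beta-\alpha|<\tfrac19+\tfrac{1.01}{60}<\tfrac12,
\]
and again $\alpha,\beta>1$.

The pole $\tau p$ also satisfies \eqref{eq:small}. Applying the two computations to $\tau p$ and
taking images under $\tau$ gives the steps from $u_2$ to $u_3$ and from $u_3$ to $u_0$. So
$u_0\to u_1\to u_2\to u_3\to u_0$ is a cycle of gain larger than $1$.
\end{proof}

\begin{remark}
The last cycle is where $b>0$ is essential. For $b=0$ and $p=(0,0,1)$, its second step would have
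$\alpha+\beta=0$. The value $b=0$ corresponds to the limit $\lambda=1$ of
Subsection~\ref{ssc:tetra}, where the tetrahedron is right-angled and its tiling is invariant under
the antipodal map.
\end{remark}

\subsection{Proof of Theorem~\ref{tm:main}}

Suppose that a longitudinal morph with poles $\pm p$ ends in an open hemisphere $\{\varphi<0\}$.
Exchanging the poles if necessary, we may assume that $\varphi(p)\geq0$. This contradicts
Proposition~\ref{pr:cycles} and Lemma~\ref{lem:cycle}, and proves (1).

Each cycle of Proposition~\ref{pr:cycles} involves only the long edges and their endpoints. It
remains a cycle of gain larger than $1$ when the pole and these endpoints move slightly. Since
$S^2$ is compact, one neighborhood of the six long edges works for all poles. This proves (2).

For the last assertion, insert $n-12$ vertices one at a time in the interiors of faces, joining
each to the three vertices of its face. Then perturb the vertices to make the triangulation
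generic. \qed

\section{Triangulations with short edges}\label{sc:short}

Subdividing a long edge destroys the inequality of Lemma~\ref{lem:below}, because the edge can then
bend. We recover the inequality, up to a small error, from many staggered subdivided copies of the
edge. The argument compares depths with a random walk along the edges, in the spirit of the walks
on tilings considered by Kenyon and Sheffield \cite{KS04}.

\subsection{Walls}

Let $\Pi\subset\R^3$ be the polyhedral surface formed by the twenty Euclidean triangles of
Lemma~\ref{lem:ico}, for $(a,b)=(10,3)$. Radial projection is a Lipschitz homeomorphism from $\Pi$
to $S^2$.

Let $[u,v]$ be a long edge. Choose a face of $\Pi$ containing it, and let $\eta$ be the vector from
$(u+v)/2$ to the third vertex of this face. Let $M\geq4$ and $k$ be even integers, and let
$\kappa>0$ be small. Put
\[
w_i=\Big(1-\frac iM\Big)u+\frac iM\,v\quad(0\leq i\leq M),\qquad
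w_{i,j}=w_i+3^j\kappa\,\eta\quad(0<i<M),
\]
and $w_{0,j}=u$, $w_{M,j}=v$. For $0\leq j\leq k$, the \emph{layer} $j$ is the polygonal path from
$u$ to $v$ through the points $w_{i,j}$ with $0<i<M$ and $i\equiv j\pmod 2$. The \emph{wall} along
$[u,v]$ is the union of these layers.

For small $\kappa$ the wall lies in the chosen face. The height of layer $j$ over the point of
parameter $i\in[0,M]$, measured along $\eta$, is between $\frac123^j\kappa\,\psi(i)$ and
$3^j\kappa\,\psi(i)$, where $\psi(i)=\min(1,i,M-i)$. So the layers meet only at $u$ and $v$.

\begin{lemma}\label{lem:wall}
Let $x$ be a vertex of $\Pi$, and let $K$ be a compact set of poles $p$ such that $u,v,p$ are linearly
independent and
\[
x+sp=\alpha u+\beta v,\qquad s,\alpha,\beta>0 .
\]
Fix $M$ and $\delta>0$. For all $k$ large enough, and then for all $\kappa$ small enough, the following
holds. If a triangulation has $x$ as a vertex and the segments of the wall as edges, and if it is
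sinkable for some $p\in K$, then the depths satisfy
\[
d(x)\geq(\alpha-\delta)\,d(u),\qquad d(x)\geq(\beta-\delta)\,d(v).
\]
Once $\kappa$ is chosen, this remains true after a small enough perturbation of the vertices.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first inequality. We treat the poles for which $\det(u,v,p)$ has
the same sign as $\det(u,v,\eta)$. For the other poles the argument is the same, with the layers taken
in the opposite order. All error terms are uniform in $p\in K$, for fixed $M$ and $k$.

Let $w_{i,j}$ be a vertex of layer $j$, with $0<i<M$ and $j<k$. Layer $j+1$ has an edge with endpoints
$w'=w_{i-1,j+1}$ and $w''=w_{i+1,j+1}$, and
\[
\tfrac12(w'+w'')=w_{i,j}+h\eta,\qquad 0<h=O(\kappa).
\]
Write $\eta=\mu p+\mu'w'+\mu''w''$. As $\kappa\to0$ these coefficients stay bounded, and $\mu$ tends to
$\det(u,v,\eta)/\det(u,v,p)>0$. We get
\[
w_{i,j}+h\mu\,p=\big(\tfrac12-h\mu'\big)w'+\big(\tfrac12-h\mu''\big)w'' .
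\]
So $w_{i,j}$ is below this edge, and Lemma~\ref{lem:below} gives
\begin{equation}\label{eq:walk}
d(w_{i,j})\geq\big(\tfrac12-O(\kappa)\big)\big(d(w_{i-1,j+1})+d(w_{i+1,j+1})\big).
\end{equation}

Let $H_k(i)$ be the probability that the simple random walk on $\{0,\dots,M\}$, started at $i$ and
stopped at $0$ and at $M$, reaches $0$ within $k$ steps. We iterate \eqref{eq:walk} and keep only the
terms which end at $u$, the others being positive. For every even $i$ this gives
\begin{equation}\label{eq:hit}
d(w_{i,0})\geq\big(H_k(i)-O(\kappa)\big)\,d(u).
\end{equation}
As $k\to\infty$, $H_k(i)$ tends to $1-i/M$.

In the plane $\R^3/\R p$, the image of $x$ lies in the open sector spanned by $u$ and $v$. For small
$\kappa$, the vertices of layer $0$ divide this sector in their natural order. So for some even $i$ we
have
\[
x+s'p=\alpha'w_{i,0}+\beta'w_{i+2,0},\qquad \alpha',\beta'\geq0,
\]
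where $\alpha'$ and $\beta'$ are bounded independently of $k$ and of small $\kappa$. Comparing
coordinates in the basis $u,v,p$, we find
\[
s'=s+O(\kappa)>0,\qquad
\alpha'\Big(1-\frac iM\Big)+\beta'\Big(1-\frac{i+2}M\Big)=\alpha+O(\kappa).
\]
So $x$ is below the edge $[w_{i,0},w_{i+2,0}]$. Lemma~\ref{lem:below} and \eqref{eq:hit} now give
$d(x)\geq(\alpha-\delta/2)\,d(u)$, if $k$ is large and then $\kappa$ is small.

For fixed $\kappa$, the finitely many relations used for \eqref{eq:walk} have positive coefficients,
which depend continuously on the vertices and on $p\in K$. The argument for $x$ also applies after a
small perturbation, with an arbitrarily small additional error. This proves the last assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{tm:short}}

By Proposition~\ref{pr:cycles} and compactness, $S^2$ is covered by finitely many compact sets, on each
of which one fixed sequence of long edges is a cycle of gain larger than $1$. Choose $\delta>0$ so that,
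on each of these sets, the coefficients of this cycle satisfy
\begin{equation}\label{eq:margin}
\alpha_i>\delta,\qquad \prod_i(\alpha_i-\delta)>1 .
\end{equation}

Choose $\epsilon'>0$ so that segments of $\Pi$ shorter than $\epsilon'$ project to arcs shorter than
$\epsilon$. Build a wall along each of the six long edges. The walls lie in distinct faces, since no face
has two long edges. Take $M$ large, then $k$ large, then $\kappa$ small, so that the segments of the walls
are shorter than $\epsilon'$ and Lemma~\ref{lem:wall} applies to every step of the chosen cycles.

A non-crossing straight-line graph in a triangle extends to a triangulation of this triangle without new
vertices. So we can triangulate $\Pi$ with the segments of the walls among the edges. As long as some edge
has length at least $\epsilon'$, bisect a longest edge and join its midpoint to the two opposite vertices.
The segments of the walls are never bisected. If the bisected edge has length $l$, the new edges have
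length at most $\sqrt3\,l/2$. So the maximal length drops by the factor $\sqrt3/2$ after finitely many
steps, and the process stops. Project the result radially, and perturb it slightly to obtain a generic
triangulation $T$ with all edges shorter than $\epsilon$.

Suppose that $T$ is sinkable for a pole $p$. Let $(u_i)$ be the vertices of the cycle chosen for a compact
set containing $p$. Lemma~\ref{lem:wall} gives $d(u_i)\geq(\alpha_i-\delta)\,d(u_{i+1})$ for all $i$. Since
the depths are positive, this contradicts \eqref{eq:margin}. \qed

\begin{thebibliography}{AAB+17}

\bibitem[AAB+17]{Ala17}
S.~Alamdari, P.~Angelini, F.~Barrera-Cruz, T.~M. Chan, G.~Da~Lozzo, G.~Di~Battista, F.~Frati, P.~Haxell,
A.~Lubiw, M.~Patrignani, V.~Roselli, S.~Singla and B.~T. Wilkinson.
How to morph planar graph drawings.
\emph{SIAM J. Comput.}, 46:824--852, 2017.

\bibitem[AH87]{AH87}
M.~Awartani and D.~W. Henderson.
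Spaces of geodesic triangulations of the sphere.
\emph{Trans. Amer. Math. Soc.}, 304:721--732, 1987.

\bibitem[BCH84]{BCH84}
E.~D. Bloch, R.~Connelly and D.~W. Henderson.
The space of simplexwise linear homeomorphisms of a convex 2-disk.
\emph{Topology}, 23:161--175, 1984.

\bibitem[Bri97]{Bri97}
M.~Brion.
The structure of the polytope algebra.
\emph{Tohoku Math. J.}, 49:1--32, 1997.

\bibitem[Cai44]{Cai44}
S.~S. Cairns.
Isotopic deformations of geodesic complexes on the 2-sphere and on the plane.
\emph{Ann. of Math.}, 45:207--217, 1944.

\bibitem[Cer26]{Cer26}
J.~Cerf.
A proof of Cairns' conjecture about geodesic triangulations of the 2-sphere.
arXiv:2609.10586, 2026.

\bibitem[Dou71]{Dou71}
A.~Douady.
Le shaddock \`a six becs.
\emph{Bulletin de l'APMEP}, 281:699--701, 1971.

\bibitem[EH25]{EH25}
J.~Erickson and C.~Howard.
Shelling and sinking graphs on the sphere.
In \emph{41st International Symposium on Computational Geometry}, 2025.
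Full version: arXiv:2504.05098.

\bibitem[FS12]{FS12}
F.~Fillastre and J.-M. Schlenker.
Flippable tilings of constant curvature surfaces.
\emph{Illinois J. Math.}, 56:1213--1256, 2012. arXiv:1012.1594.

\bibitem[KL08]{KL08}
S.~G. Kobourov and M.~Landis.
Morphing planar graphs in spherical space.
\emph{J. Graph Algorithms Appl.}, 12:113--127, 2008.

\bibitem[KS04]{KS04}
R.~Kenyon and S.~Sheffield.
Dimers, tilings and trees.
\emph{J. Combin. Theory Ser. B}, 92:295--317, 2004.

\bibitem[SS94]{SS94}
J.~Snoeyink and J.~Stolfi.
Objects that cannot be taken apart with two hands.
\emph{Discrete Comput. Geom.}, 12:367--384, 1994.

\bibitem[Vig23]{Vig23}
G.~Viglietta.
A theory of spherical diagrams.
\emph{Computing in Geometry and Topology}, 2, 2023.

\end{thebibliography}

\end{document}
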